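\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{bm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\diag{\operatorname{diag}}
\newcommand\dom{\operatorname{dom}}
\newcommand\myRe{\operatorname{Re}}
\newcommand\myIm{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\bka}{\bm{\varkappa}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Reflectionless potentials via removal of eigenvalues]%
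{Integrable reflectionless potentials and generalized KdV solitons via removal of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hryniv, Melnyk, and Mykytyuk that parametrizes the integrable reflectionless Schr\"odinger potentials by their eigenvalues and norming constants. Uniqueness, existence, the reconstruction formula, and the soliton solutions of the Korteweg--de Vries equation are all derived from one estimate, which compares such a potential with a Bargmann potential and does not involve the norming constants.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary solution of the inverse scattering problem for the reflectionless Schr\"odinger operators
\[
	T_q := -\frac{d^2}{dx^2} + q(x)
\]
in $L_2(\bR)$ when nothing but integrability is assumed of the real potential~$q$.

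The rapidly decaying case goes back to Bargmann~\cite{Barg} and Kay and Moses~\cite{KM}. There $T_q$ has finitely many eigenvalues $-\ka_1^2<\dots<-\ka_n^2$. These and the norming constants $m_1,\dots,m_n>0$ can be prescribed freely, and the potential is
\begin{equation}\label{eq:KM}
	q_n(x) = -2\frac{d^2}{dx^2}\log\det
	\Bigl(\delta_{jk}+\frac{m_jm_k\,e^{-(\ka_j+\ka_k)x}}{\ka_j+\ka_k}\Bigr)_{j,k=1}^n .
\end{equation}
These \emph{Bargmann potentials} are the profiles of the $n$-soliton solutions~\cite{Hir,GGKM} of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{eq:KdV}
	u_t-6uu_x+u_{xxx}=0.
\end{equation}

Potentials with infinitely many eigenvalues have been approached in several ways. Marchenko~\cite{Mar91} described locally uniform limits of Bargmann potentials through their Weyl--Titchmarsh functions, and Hur, McBride, and Remling~\cite{HMR} developed this description further. Gesztesy, Karwowski, and Zhao~\cite{GKZ} let $n\to\infty$ in~\eqref{eq:KM} under the hypothesis $\sum m_j^2/\ka_j<\infty$. Novokshenov~\cite{Nov} and Degasperis and Shabat~\cite{DS} worked with infinite chains of B\"acklund--Darboux transformations; see also Rybkin~\cite{Ryb} for a recent use of binary Darboux transformations in the theory of soliton gases.

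The integrable case was settled by Hryniv, Melnyk, and Mykytyuk~\cite{HMM}. Their main theorem says that the reflectionless potentials in $L_1(\bR)$ with infinitely many eigenvalues are in one-to-one correspondence with the pairs formed by a summable sequence $\ka_1>\ka_2>\dots>0$ and an \emph{arbitrary} sequence of positive numbers~$m_j$. They also expressed the potential, and a solution of~\eqref{eq:KdV} that starts from it, by an explicit operator formula. Their existence proof rests on the compactness theorem of~\cite{Mar91} and the spectral continuity results of~\cite{HM}. Their uniqueness proof passes through Marchenko's parametrization, the Borg--Marchenko theorem, an inverse problem for three spectra, a formula for the norming constants in terms of these spectra, and an interpolation theorem for ratios of Blaschke products. We know of no other proof in the literature.

We prove the same statements (Theorems~\ref{thm:exist}, \ref{thm:uniq}, and~\ref{thm:KdV}) without any of these tools. Let $q\in L_1(\bR)$ be reflectionless, and let $q_n$ be the Bargmann potential that shares with $q$ the first $n$ eigenvalues and norming constants. We show that
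\begin{equation}\label{eq:intro}
	0\le \int_x^\infty \bigl(q_n(s)-q(s)\bigr)\,ds \le 4\sum_{j>n}\ka_j, \qquad x\in\bR.
\end{equation}
Uniqueness follows on letting $n\to\infty$. Applied to a Bargmann potential~$q$, the same inequality shows that the primitives of the $q_n$ form a Cauchy sequence whatever the $m_j$ are, and this leads to existence. The reason for~\eqref{eq:intro} is that an eigenvalue $-\ka^2$ can be removed without disturbing the remaining spectral data, and the primitive of a reflectionless potential then moves by at most~$4\ka$. Besides textbook analysis, we use only the Volterra equation for the Jost solutions and the classical facts about~\eqref{eq:KM}. The three spectra theorems of~\cite{HMM}, which have an interest of their own, are neither needed nor reproved.

Several ingredients are borrowed. Eigenvalues are removed by the double commutation method; see Deift~\cite{Deift} and Gesztesy and Teschl~\cite{GT}. Stripping off eigenvalues to obtain bounds on their sums is an idea of Schmincke~\cite{Sch}, also used by Benguria and Loss~\cite{BL}. The gluing of two Weyl--Titchmarsh functions in Lemma~\ref{lem:Herglotz} comes from~\cite{Mar91,HMR}. The matrix form~\eqref{eq:Qn} of~\eqref{eq:KM} and the idea of bounding it in a complex tube are taken from~\cite{HMM}. What we believe to be new is inequality~\eqref{eq:intro} and the deduction of the whole theorem from it.

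The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and recalls the classical material. Inequality~\eqref{eq:intro} is proved in Section~\ref{sec:compare}. Section~\ref{sec:inverse} solves the inverse problem, and Section~\ref{sec:KdV} treats the KdV equation.

\section{Preliminaries}\label{sec:prelim}

We write $\cQ_1$ for the set of real-valued functions in $L_1(\bR)$, and for $q\in\cQ_1$ we put
\[
	Q(x;q):=-\frac12\int_x^\infty q(s)\,ds .
\]
The operator $T_q$ is defined by the form $\int_\bR(|y'|^2+q|y|^2)$ on $H^1(\bR)$; its essential spectrum is $[0,\infty)$.

\subsection{Jost solutions and spectral data}

It is convenient to replace the usual wave number $k$ by $\lambda=-ik$. For $\lambda$ in the set $\Pi:=\{\lambda\in\bC\mid \myRe\lambda\ge0,\ \lambda\ne0\}$, the equation $y''=(q+\lambda^2)y$ has unique \emph{Jost solutions}
\[
	e_\pm(x,\lambda;q)=e^{\mp\lambda x}f_\pm(x,\lambda;q)
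	\quad\text{with}\quad \lim_{x\to\pm\infty}f_\pm(x,\lambda;q)=1.
\]
We omit arguments that are clear from the context. The function $f_+$ satisfies
\begin{equation}\label{eq:Volterra}
\begin{aligned}
	f_+(x)&=1+\int_x^\infty\frac{1-e^{-2\lambda(s-x)}}{2\lambda}\,q(s)f_+(s)\,ds,\\
	f_+'(x)&=-\int_x^\infty e^{-2\lambda(s-x)}q(s)f_+(s)\,ds,
\end{aligned}
\end{equation}
and $f_-$ satisfies the mirror images of these equations. The first kernel is bounded by $1/|\lambda|$, so iteration and Gronwall's inequality give the following standard facts (cf.~\cite{DT,Mar}).

\begin{itemize}
\item[(J1)] The functions $f_\pm$ and $f_\pm'$ are continuous in $\lambda\in\Pi$ and analytic for $\myRe\lambda>0$, and
\[
	|f_\pm|\le e^{\|q\|_1/|\lambda|},\qquad |f'_\pm|\le \|q\|_1e^{\|q\|_1/|\lambda|}.
\]
If $\myRe\lambda>0$, then $f_\pm'$ is integrable over $\bR$ and vanishes at both infinities.
\item[(J2)] For $p,q\in\cQ_1$,
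\[
	|f_+(x,\lambda;q)-f_+(x,\lambda;p)|\le |\lambda|^{-1}e^{(\|p\|_1+\|q\|_1)/|\lambda|}\int_x^\infty|q-p|,
\]
and likewise for $f_-$, with the integral taken over $(-\infty,x)$.
\item[(J3)] The scattering coefficient $a(\lambda;q):=(e_+e_-'-e_+'e_-)/(2\lambda)$ equals $1+\frac1{2\lambda}\int_\bR qf_+$. If $\myRe\lambda>0$, then $f_+(x,\lambda)\to a(\lambda)$ as $x\to-\infty$.
\end{itemize}

A number $-\ka^2$ with $\ka>0$ is an eigenvalue of $T_q$ exactly when $a(\ka)=0$. The real functions $e_+(\cdot,\ka)$ and $e_-(\cdot,\ka)$ are then proportional and span the eigenspace, and the \emph{norming constant} is $m:=\|e_+(\cdot,\ka)\|_{L_2(\bR)}^{-1}$. The negative eigenvalues can accumulate only at zero. We list them as $-\ka_1^2<-\ka_2^2<\dots$ and call the pairs $(\ka_j,m_j)_{j=1}^N$, $0\le N\le\infty$, the \emph{spectral data} of~$q$.

For purely imaginary $\lambda\ne0$ we have
\begin{equation}\label{eq:ab}
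	e_+(\cdot,\lambda)=a(\lambda)e_-(\cdot,-\lambda)+b(\lambda)e_-(\cdot,\lambda),
	\qquad |a(\lambda)|^2=1+|b(\lambda)|^2,
\end{equation}
and $b/a$ is the reflection coefficient.

\begin{definition}
A potential $q\in\cQ_1$ is \emph{reflectionless} if $b\equiv0$ or, equivalently, if $|a|\equiv1$ on $i\bR\setminus\{0\}$. The set of such potentials is denoted by~$\cR_1$.
\end{definition}

\subsection{Bargmann potentials}

We take the following classical result for granted~\cite{KM,Hir,GGKM}.

\begin{proposition}\label{pro:KM}
Let $\ka_1>\dots>\ka_n>0$ and $m_1,\dots,m_n>0$. Then the function $q_n$ of~\eqref{eq:KM} belongs to $\cR_1$, its spectral data are $(\ka_j,m_j)_{j=1}^n$, and
\[
	a(\lambda;q_n)=\prod_{j=1}^n\frac{\lambda-\ka_j}{\lambda+\ka_j}.
\]
Replacing every $m_j$ in~\eqref{eq:KM} by $m_je^{4\ka_j^3t}$ gives a solution of~\eqref{eq:KdV}.
\end{proposition}

Put $Q_n:=Q(\cdot\,;q_n)$, with $q_0=Q_0=0$, and introduce the column $\bka_n:=(\ka_1,\dots,\ka_n)^\top$ and the $n\times n$ matrices
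\[
	K_n:=\diag\{\ka_j\},\qquad A_n:=\diag\{\ka_j/m_j\},\qquad
	\Gamma_n:=\Bigl(\frac{\ka_j\ka_k}{\ka_j+\ka_k}\Bigr).
\]
Here $\Gamma_n\ge0$, being the Gram matrix of the functions $\ka_je^{-\ka_js}$ in $L_2(0,\infty)$. With $E:=A_n^{-1}e^{-xK_n}$, the matrix in~\eqref{eq:KM} is $I+E\Gamma_nE$, and its derivative is $-(E\bka_n)(E\bka_n)^\top$. Hence
\begin{equation}\label{eq:Qn}
	Q_n(x)=-\frac{d}{dx}\log\det(I+E\Gamma_nE)
	=\bigl\langle(A_n^2e^{2xK_n}+\Gamma_n)^{-1}\bka_n,\bka_n\bigr\rangle .
\end{equation}

\section{Reflectionless potentials: comparison with Bargmann potentials}\label{sec:compare}

The goal of this section is the following form of~\eqref{eq:intro}.

\begin{theorem}\label{thm:compare}
Let $q\in\cR_1$ have spectral data $(\ka_j,m_j)_{j=1}^N$. Then $\sum_j\ka_j<\infty$, and for every finite $n$ with $0\le n\le N$ the function $Q_n$ built from the first $n$ pairs satisfies
\begin{equation}\label{eq:compare}
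	0\le Q(x;q)-Q_n(x)\le 2\sum_{j>n}\ka_j,\qquad x\in\bR.
\end{equation}
\end{theorem}

\subsection{Two consequences of the absence of reflection}

\begin{lemma}\label{lem:Herglotz}
If $q\in\cR_1$, then $q\le0$ almost everywhere, and
\begin{equation}\label{eq:pointwise}
	e_-(x,\ka)^2\le 2\ka\int_{-\infty}^x e_-(s,\ka)^2\,ds,\qquad x\in\bR,\quad \ka>0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. For $\myIm\lambda>0$, let $y:=e_+(\cdot,\lambda)$ and $J:=(x,\infty)$ if $\myRe\lambda\ge0$, and let $y:=e_-(\cdot,-\lambda)$ and $J:=(-\infty,x)$ if $\myRe\lambda<0$. Integrating the identity $(\myIm y'\bar y)'=\myIm(\lambda^2)|y|^2$ over $J$, we get
\begin{equation}\label{eq:Green}
	-\myIm\bigl(y'(x)\overline{y(x)}\bigr)=
	\begin{cases}
		2\,|\myRe\lambda|\,\myIm\lambda\int_J|y|^2, &\myRe\lambda\ne0,\\
		\myIm\lambda, &\myRe\lambda=0.
	\end{cases}
\end{equation}
Thus $y(x)\ne0$, and $h(\lambda):=-y'(x)/y(x)$ has positive imaginary part. The function $h$ is analytic in the two open quadrants. Since $b\equiv0$ in~\eqref{eq:ab}, it is continuous across the imaginary axis, and by Morera's theorem it is analytic in the whole upper half-plane. By~\eqref{eq:Volterra} and~(J1), $f_+(x,it)\to1$ uniformly in~$x$ as $t\to+\infty$, and
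\[
	h(it)=it-\frac{f_+'(x,it)}{f_+(x,it)}=it+O(1).
\]
The linear term in the Nevanlinna representation of $h$ is therefore $\lambda$, so that
\begin{equation}\label{eq:Imh}
	\myIm h(\lambda)\ge\myIm\lambda .
\end{equation}
For $\myRe\lambda<0$, relations~\eqref{eq:Green} and~\eqref{eq:Imh} say that $|y(x)|^2\le2|\myRe\lambda|\int_J|y|^2$. Letting $\lambda\to-\ka$ gives~\eqref{eq:pointwise}.

For $\lambda=it$ with $t$ large, \eqref{eq:Imh} says that
\[
	\frac{d}{dx}\arg f_+(x,it)=t-\myIm h(it)\le0 .
\]
By~\eqref{eq:Volterra} and the Riemann--Lebesgue lemma, $t\,(f_+(x,it)-1)\to iQ(x;q)$. Hence $Q(\cdot\,;q)$ is the pointwise limit of the non-increasing functions $t\arg f_+(\cdot,it)$, and $q=2Q'\le0$.
\end{proof}

\subsection{Removal of one eigenvalue}

The algebra in the next lemma is that of double commutation~\cite{Deift,GT}. We verify it directly, because we must also stay within~$\cR_1$.

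\begin{lemma}\label{lem:remove}
Let $(\ka,m)$ be one of the pairs in the spectral data of $q\in\cR_1$. There is a potential $\hat q\in\cR_1$ whose spectral data are those of $q$ with this pair deleted and such that
\begin{equation}\label{eq:step}
	0\le Q(x;q)-Q(x;\hat q)\le2\ka,\qquad \|\hat q\|_1=\|q\|_1-4\ka .
\end{equation}
Moreover, with $\phi:=m\,e_+(\cdot,\ka;\hat q)$ and any $\lambda>0$,
\begin{equation}\label{eq:back}
\begin{aligned}
	Q(x;q)&=Q(x;\hat q)+\frac{\phi(x)^2}{1+\int_x^\infty\phi^2},\\
	e_+(x,\lambda;q)&=e_+(x,\lambda;\hat q)
		-\frac{\phi(x)\int_x^\infty\phi(s)\,e_+(s,\lambda;\hat q)\,ds}{1+\int_x^\infty\phi^2}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi:=m\,e_+(\cdot,\ka;q)$ be the normalized eigenfunction, and put
\[
	\theta(x):=\int_{-\infty}^x\psi^2>0,\qquad D:=\frac{\psi^2}{\theta},\qquad \hat q:=q-2D'.
\]
Since $\psi$ is a multiple of $e_-(\cdot,\ka;q)$, inequality~\eqref{eq:pointwise} reads $0\le D\le2\ka$.

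\emph{Integrability.} At $+\infty$, the functions $D$ and $D'$ decay exponentially. To treat $-\infty$, put $g:=f_-(\cdot,\ka;q)$ and write
\[
	D=\frac{g^2}{G},\qquad G(x):=\int_0^\infty e^{-2\ka s}g(x-s)^2\,ds>0.
\]
By~(J1), $g$ and $G$ are bounded and have integrable derivatives, and at $-\infty$ they tend to $1$ and $1/(2\ka)$. Thus $D'\in L_1(\bR)$ and $D(-\infty)=2\ka$. It follows that $\hat q\in\cQ_1$, that $Q(\cdot\,;q)-Q(\cdot\,;\hat q)=D$, and that $\int_\bR\hat q=\int_\bR q+4\ka$.

\emph{Jost solutions.} For $\myRe\lambda>0$, put
\[
	y:=e_+(\cdot,\lambda;q),\qquad w(x):=\int_x^\infty\psi y,\qquad
	\phi:=\frac\psi\theta,\qquad \hat y:=y+\phi w .
\]
Differentiation gives $\phi''=(\hat q+\ka^2)\phi$ and
\begin{equation}\label{eq:w}
	(\ka^2-\lambda^2)w=\psi y'-\psi'y .
\end{equation}
As $D=\phi\psi$, we obtain
\[
	\hat y''-(\hat q+\lambda^2)\hat y
	=2(\phi\psi)'y+(\ka^2-\lambda^2)\phi w-2\phi'\psi y-\phi(\psi y)'=0 .
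\]
Also $e^{\lambda x}\phi w\to0$ at $+\infty$, and so $\hat y=e_+(\cdot,\lambda;\hat q)$. For $\lambda=\ka$ we have $w=(1-\theta)/m$ and $\hat y=\phi/m$, so this $\phi$ is the one in the statement. The identities $(1/\theta)'=-\phi^2$ and $(w/\theta)'=-\phi\hat y$ integrate to
\begin{equation}\label{eq:theta}
	\frac1{\theta(x)}=1+\int_x^\infty\phi^2,\qquad \frac{w(x)}{\theta(x)}=\int_x^\infty\phi\hat y .
\end{equation}
Since $D=\theta\phi^2$ and $y=\hat y-\phi w$, this proves~\eqref{eq:back}.

\emph{Spectral data.} Let $\lambda\ne\ka$. By~\eqref{eq:w}, near $-\infty$ we have
\[
	\hat y=y+\frac{D}{\ka^2-\lambda^2}\Bigl(y'-\frac{\psi'}{\psi}\,y\Bigr).
\]
As $x\to-\infty$, (J1) and (J3) give $\psi'/\psi\to\ka$, $e^{\lambda x}y\to a(\lambda;q)$, and $e^{\lambda x}y'\to-\lambda a(\lambda;q)$. Therefore
\[
	a(\lambda;\hat q)=\frac{\lambda+\ka}{\lambda-\ka}\,a(\lambda;q).
\]
By continuity this extends to imaginary $\lambda\ne0$, so $\hat q\in\cR_1$. In particular, $q$ and $\hat q$ are both non-positive by Lemma~\ref{lem:Herglotz}, which completes the proof of~\eqref{eq:step}. The same formula shows that $T_q$ and $T_{\hat q}$ have the same negative eigenvalues apart from~$-\ka^2$. That number is not an eigenvalue of $T_{\hat q}$, since $\int_\bR\phi^2=\infty$ by~\eqref{eq:theta}.

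Finally, let $-\lambda^2$ be any other negative eigenvalue. From $\hat y^2=y^2-(w^2/\theta)'$ we get
\[
	\int_x^\infty\hat y^2=\int_x^\infty y^2+\frac{w(x)^2}{\theta(x)}.
\]
As $y$ is orthogonal to $\psi$, we have $w(x)=-\int_{-\infty}^x\psi y$. By the Cauchy--Schwarz inequality, $w(x)^2/\theta(x)\le\int_{-\infty}^xy^2\to0$ as $x\to-\infty$. Thus $\hat y$ and $y$ have equal norms, and the norming constant is unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}

Repeated use of the equality in~\eqref{eq:step} gives $4\sum_j\ka_j\le\|q\|_1$. The rest of the proof has three steps.

\smallskip\noindent\textbf{Step 1: removing the eigenvalues.}
Let $\eps>0$. By Lemma~\ref{lem:remove}, we can delete one after another the finitely many pairs with $j>n$ and $\ka_j>\eps$. The resulting potential $p_n^\eps\in\cR_1$ satisfies
\begin{equation}\label{eq:tail}
	0\le Q(x;q)-Q(x;p_n^\eps)\le2\sum_{j>n}\ka_j .
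\end{equation}
We go on to delete the pairs with numbers $n,n-1,\dots,1$, and call the successive results $p_{n-1}^\eps,\dots,p_0^\eps$. All these potentials are non-positive and obey $\|p_l^\eps\|_1\le\|q\|_1$ and $Q(\cdot\,;p_l^\eps)\le Q(\cdot\,;q)$.

\smallskip\noindent\textbf{Step 2: the remainder is small.}
The operator with potential $p_0^\eps$ has no spectrum below $-\eps^2$. Testing its form on the function $\chi(s):=e^{-\eps|s-x|}$ gives
\[
	\int_\bR|p_0^\eps|\chi^2\le\int_\bR(\chi')^2+\eps^2\int_\bR\chi^2=2\eps .
\]
Splitting the half-line $(x,\infty)$ at the point $x+1/\eps$, we find that
\[
	\int_x^\infty|p_0^\eps|\le 2e^2\eps+2Q(x+1/\eps;q)\to0,\qquad \eps\to0 .
\]
Hence $Q(x;p_0^\eps)\to0$ and, by~(J2), $e_+(x,\lambda;p_0^\eps)\to e^{-\lambda x}$ for all $x\in\bR$ and $\lambda>0$.

\smallskip\noindent\textbf{Step 3: restoring the first $n$ eigenvalues.}
We claim that for $l=0,\dots,n$ the quantities $Q(x;p_l^\eps)$ and $e_+(x,\lambda;p_l^\eps)$, with $x\in\bR$ and $\lambda>0$, have limits as $\eps\to0$, and that these limits depend on $q$ only through $(\ka_j,m_j)_{j\le l}$. The case $l=0$ is Step~2. To pass from $l-1$ to $l$, apply~\eqref{eq:back} with $p_l^\eps$, $p_{l-1}^\eps$, and $(\ka_l,m_l)$ in place of $q$, $\hat q$, and $(\ka,m)$. The denominators are at least~$1$, and the integrals converge by dominated convergence, since (J1) gives $|e_+(s,\lambda;p_{l-1}^\eps)|\le e^{\|q\|_1/\lambda-\lambda s}$. The claim follows.

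Thus $P(x):=\lim_{\eps\to0}Q(x;p_n^\eps)$ is determined by the first $n$ pairs alone, and~\eqref{eq:tail} yields
\[
	0\le Q(x;q)-P(x)\le2\sum_{j>n}\ka_j .
\]
The Bargmann potential $q_n$ has the same first $n$ pairs and no others. Applied to $q_n$, the last inequality therefore reads $P=Q_n$, and~\eqref{eq:compare} is proved.
\qed

\begin{remark}
Taking $n=0$ in~\eqref{eq:compare} and letting $x\to-\infty$ gives $\|q\|_1\le4\sum_j\ka_j$, so we recover the trace formula $\|q\|_1=4\sum_j\ka_j$. Consequently, for every $q$ and $n$ the upper bound in~\eqref{eq:compare} is attained in the limit $x\to-\infty$.
\end{remark}

\section{Reflectionless potentials with given spectral data}\label{sec:inverse}

Theorem~\ref{thm:compare} with $n=N$ shows that a potential in $\cR_1$ with finitely many eigenvalues is a Bargmann potential. It remains to treat the case $N=\infty$.

\subsection{The reconstruction formula}

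Fix a summable sequence $\ka_1>\ka_2>\dots>0$ and arbitrary numbers $m_j>0$. In $\ell_2(\bN)$, consider the vector $\bka:=(\ka_j)$ and the operators
\[
	K:=\diag\{\ka_j\},\qquad A:=\diag\{\ka_j/m_j\},\qquad
	\Gamma:=\Bigl(\frac{\ka_j\ka_k}{\ka_j+\ka_k}\Bigr)_{j,k\ge1}.
\]
The entries of $\Gamma$ do not exceed $\frac12\sqrt{\ka_j\ka_k}$, so $\Gamma$ is a non-negative Hilbert--Schmidt operator. Hence $A^2e^{2xK}+\Gamma$ is self-adjoint on $\dom A^2$, non-negative, and injective, and the finitely supported sequences form a core for it.

\begin{theorem}[{cf.~\cite[Theorem~3.1]{HMM}}]\label{thm:exist}
For every $x\in\bR$, the vector $\bka$ lies in the domain of $(A^2e^{2xK}+\Gamma)^{-1/2}$. The function
\begin{equation}\label{eq:formula}
	q(x):=2\frac{d}{dx}\bigl\|(A^2e^{2xK}+\Gamma)^{-1/2}\bka\bigr\|^2
\end{equation}
is real-analytic, belongs to $\cR_1$, and has spectral data $(\ka_j,m_j)_{j=1}^\infty$. The Bargmann potentials $q_n$ converge to $q$ in $L_1(\bR)$ and locally uniformly.
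\end{theorem}

We include the time variable from the start, as this costs nothing. On the convex tube
\[
	\Omega:=\bigl\{(z,\zeta)\in\bC^2 \bigm| 2\ka_1|\myIm z|+8\ka_1^3|\myIm\zeta|<\pi/2\bigr\}
\]
put
\[
	S_n:=A_n^2e^{2zK_n-8\zeta K_n^3}+\Gamma_n,\qquad
	F_n(z,\zeta):=\langle S_n^{-1}\bka_n,\bka_n\rangle .
\]
For real $t$, the function $F_n(\cdot,t)$ is the function~\eqref{eq:Qn} for the norming constants $m_je^{4\ka_j^3t}$.

\begin{lemma}\label{lem:limit}
The functions $F_n$ are holomorphic in $\Omega$ and converge locally uniformly to a function $F$ with $|F|\le2\sum_j\ka_j$. On $\bR^2$,
\begin{equation}\label{eq:rate}
	0\le F-F_n\le2\sum_{j>n}\ka_j
\end{equation}
and
\begin{equation}\label{eq:F}
	F(x,t)=\bigl\|(A^2e^{2xK-8tK^3}+\Gamma)^{-1/2}\bka\bigr\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:compare}, applied to the Bargmann potentials with $l>n$ eigenvalues, gives $0\le F_l-F_n\le2\sum_{j>n}\ka_j$ on $\bR^2$. So the limit $F$ exists on $\bR^2$ and satisfies~\eqref{eq:rate}.

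At a point of $\Omega$, the matrix $C:=\frac12(S_n+S_n^*)$ is the sum of $\Gamma_n$ and a positive diagonal matrix. In particular, $S_n$ is invertible. Moreover, $\langle C^{-1}\bka_n,\bka_n\rangle$ is the value $Q_n(0)$ for some other choice of norming constants, so it is at most $2\sum_j\ka_j$ by the case $n=0$ of Theorem~\ref{thm:compare}. For $c:=S_n^{-1}\bka_n$ we have $\langle Cc,c\rangle=\myRe\langle\bka_n,c\rangle\le|F_n|$, whence
\[
	|F_n|^2=|\langle c,\bka_n\rangle|^2\le\langle C^{-1}\bka_n,\bka_n\rangle\,\langle Cc,c\rangle
	\le 2|F_n|\sum_j\ka_j .
\]
Thus $|F_n|\le2\sum_j\ka_j$ in $\Omega$. A holomorphic function in $\Omega$ is determined by its values on $\bR^2$, so Montel's theorem gives locally uniform convergence of the whole sequence.

Now fix $(x,t)\in\bR^2$, let $S:=A^2e^{2xK-8tK^3}+\Gamma$, and consider the supremum of
\[
	2\myRe\langle c,\bka\rangle-\langle Sc,c\rangle
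\]
over all finitely supported sequences~$c$. The maximum over the sequences supported in $\{1,\dots,n\}$ is $F_n(x,t)$, so the supremum is $F(x,t)$. On the other hand, the supremum is the squared norm of the functional $S^{1/2}c\mapsto\langle c,\bka\rangle$. These $c$ form a core for $S^{1/2}$, and $S$ is injective, so the functional is densely defined. By the Riesz theorem, $\bka=S^{1/2}v$ for some $v$ with $\|v\|^2=F(x,t)$. This is~\eqref{eq:F}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

By Lemma~\ref{lem:limit}, the function $q=2F_x(\cdot,0)$ of~\eqref{eq:formula} is well defined and real-analytic, and $q_n\to q$ locally uniformly. The $q_n$ are non-positive, and hence so is~$q$. By~\eqref{eq:rate}, the functions $Q_n=F_n(\cdot,0)$ converge uniformly on $\bR$, so their limits at $\pm\infty$ converge too. Therefore $q\in\cQ_1$ and $\|q_n\|_1\to\|q\|_1$, and Scheff\'e's lemma gives $q_n\to q$ in $L_1(\bR)$.

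By~(J2), (J3), and Proposition~\ref{pro:KM},
\[
	a(\lambda;q)=\lim_{n\to\infty}a(\lambda;q_n)=\prod_{j=1}^\infty\frac{\lambda-\ka_j}{\lambda+\ka_j},
	\qquad\lambda\in\Pi .
\]
The product converges absolutely, is unimodular for imaginary $\lambda$, and vanishes only at the points~$\ka_j$. So $q\in\cR_1$, and its negative eigenvalues are exactly the numbers~$-\ka_j^2$.

Finally, fix $j$. For $n\ge j$ we have $e_+(\cdot,\ka_j;q_n)=c_ne_-(\cdot,\ka_j;q_n)$. Evaluating at a point where $e_-(\cdot,\ka_j;q)\ne0$ and using~(J2), we see that the constants $c_n$ converge. Then (J1) bounds $|e_+(x,\ka_j;q_n)|$ by a constant multiple of $e^{-\ka_j|x|}$, uniformly in~$n$. By dominated convergence,
\[
	\int_\bR e_+(x,\ka_j;q)^2\,dx=\lim_{n\to\infty}\int_\bR e_+(x,\ka_j;q_n)^2\,dx=m_j^{-2},
\]
as required.
\qed

\subsection{Uniqueness}

\begin{theorem}[{cf.~\cite[Theorem~5.1]{HMM}}]\label{thm:uniq}
Two potentials in $\cR_1$ with the same spectral data coincide.
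\end{theorem}

\begin{proof}
By Theorem~\ref{thm:compare}, $Q(\cdot\,;q)$ equals $Q_N$ if $N<\infty$ and $\lim_{n\to\infty}Q_n$ if $N=\infty$. In both cases it is determined by the spectral data, and $q=2Q'(\cdot\,;q)$.
\end{proof}

Theorems~\ref{thm:compare}, \ref{thm:exist}, and~\ref{thm:uniq} together give the full characterization.

\begin{corollary}[{cf.~\cite[Corollaries~5.2 and~5.3]{HMM}}]\label{cor:bijection}
The map $q\mapsto\bigl((\ka_j),(m_j)\bigr)$ is a bijection from the set of potentials in $\cR_1$ with infinitely many eigenvalues onto the set of pairs consisting of a strictly decreasing positive sequence in $\ell_1(\bN)$ and an arbitrary positive sequence. Its inverse is given by~\eqref{eq:formula}. Each such $q$ is a locally uniform limit of Bargmann potentials $q_n$ with $T_{q_n}\ge-\ka_1^2$.
\end{corollary}

\section{Generalized soliton solutions of the KdV equation}\label{sec:KdV}

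For finitely many eigenvalues, the solution of the Cauchy problem is supplied by Proposition~\ref{pro:KM}. The remaining case needs no further estimates.

\begin{theorem}[{cf.~\cite[Theorem~6.1]{HMM}}]\label{thm:KdV}
Let $q\in\cR_1$ have spectral data $(\ka_j,m_j)_{j=1}^\infty$, and let $K$, $A$, $\Gamma$, and $\bka$ be as in Section~\ref{sec:inverse}. Then
\[
	u(x,t):=2\frac{\partial}{\partial x}\bigl\|(A^2e^{2xK-8tK^3}+\Gamma)^{-1/2}\bka\bigr\|^2
\]
is a classical solution of~\eqref{eq:KdV} on $\bR^2$ with $u(\cdot,0)=q$, and it extends holomorphically to~$\Omega$. For every $t$, the function $u(\cdot,t)$ is the potential in $\cR_1$ with spectral data $(\ka_j,m_je^{4\ka_j^3t})_{j=1}^\infty$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:KM}, the functions $u_n:=2\partial_xF_n$ solve~\eqref{eq:KdV}. By Lemma~\ref{lem:limit}, they converge locally uniformly in $\Omega$, together with all their derivatives, to $u=2\partial_xF$. Hence $u$ is holomorphic in $\Omega$ and solves~\eqref{eq:KdV}. The spectral data of $u(\cdot,t)$ are given by Theorem~\ref{thm:exist}, and $u(\cdot,0)=q$ by Theorem~\ref{thm:uniq}.
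\end{proof}

\begin{remark}
Since~\eqref{eq:rate} does not involve the norming constants, the $n$-soliton solutions approximate $u$ uniformly for all time, in the sense that
\[
	0\le\int_x^\infty\bigl(u_n(s,t)-u(s,t)\bigr)\,ds\le4\sum_{j>n}\ka_j,\qquad (x,t)\in\bR^2 .
\]
\end{remark}

\end{document}
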